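\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\Capa}{\mathrm{Cap}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{A capacity criterion for pathwise uniqueness\\ and interface SDEs on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the equation $dX=\sigma(X)\cdot dW$ on the real line, where $W$ is a finite or infinite family of independent Brownian motions, $\sigma$ is only measurable, and $|\sigma|$ lies between two positive constants. Under a transversality assumption, we give a necessary and sufficient condition for pathwise uniqueness: the diagonal of the plane must have zero capacity for the form
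$$\iint\big((\partial_xv+\partial_yv)^2+|\sigma(x)-\sigma(y)|^2|\nabla v|^2\big)\,dx\,dy.$$
This covers the perturbed Tanaka equation $dX=f(X)dW^1+\lambda dW^2$ for every bounded measurable $f$. It also covers the interface SDE whose interfaces form a closed null set $K$. That equation has a strong solution if and only if $K$ has zero logarithmic capacity.

The condition remains sufficient for the classical equation, with one noise and $\sigma>0$. It follows that the Yamada--Watanabe test may be applied to the $L^2$ modulus of continuity of $\sigma$, and that closed sets of zero logarithmic capacity are removable.

The proofs rest on an elliptic equation in divergence form, satisfied by the conditional distribution function of one solution given another.
\end{abstract}

\section{Introduction}

Tanaka's equation has no strong solution, but Prokaj \cite{Pr} discovered that any independent additive noise changes this. Pathwise uniqueness holds for
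\begin{equation}\label{PT}
dX_t=f(X_t)\,dW^1_t+\lambda\,dW^2_t,\qquad \lambda\neq0,
\end{equation}
when $f=\mathrm{sgn}$ and, more generally, when $f$ has bounded variation \cite{FIKP}. For $f=\mathrm{sgn}$ and $\lambda=1$, rotating the noise gives an equation in which the particle follows one Brownian motion to the right of $0$ and an independent one to the left \cite{LR14}. Hajri and Raimond \cite{HR} attached an independent noise to each edge of a finite metric graph. They showed that the solution of this interface SDE is strong exactly when no vertex has degree three or more.

We ask here for which functions $f$, and for which sets of interfaces on the line, a strong solution exists. Both questions are cases of an old problem on the one-dimensional equation
\begin{equation}\label{E}
dX_t=\sigma(X_t)\cdot dW_t=\sum_i\sigma_i(X_t)\,dW^i_t .\tag{E}
\end{equation}
Weak existence and uniqueness in law were characterized by Engelbert and Schmidt \cite{ES}. For pathwise uniqueness, there are the sufficient conditions of Yamada and Watanabe \cite{YW}, Nakao \cite{Na}, Perkins \cite{Pe}, Le Gall \cite{LG}, and Champagnat and Jabin \cite{CJ}, and there are Barlow's counterexamples \cite{Ba}. To our knowledge, a necessary and sufficient condition on the coefficient was available only when $\sigma(x)\cdot\sigma(y)$ is a function of $x-y$. The distance between two solutions is then a diffusion, and Feller's test applies (see \cite{LR02,WW}).

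In this paper, pathwise uniqueness is characterized by the vanishing of an explicit capacity, for a class of measurable coefficients that contains \eqref{PT} and the interface SDEs on the line. For the equation with a single noise and $\sigma>0$ we prove only that the condition is sufficient. For uniformly elliptic equations without drift, it contains the sufficient conditions just cited.

Following Tsirelson \cite{Ts} and Le Jan and Raimond \cite{LR02}, we drive two solutions by noises with correlation $\rho<1$ and let $\rho$ tend to $1$. The generator of the pair is not in divergence form, and it degenerates in the limit. However, the conditional distribution function of the second solution given the first solves an equation in divergence form. This is a probabilistic counterpart of a classical fact, going back to Bernstein, about derivatives of solutions of planar elliptic equations (see \cite[Chapter 12]{GT}). It allows energy estimates that are uniform in $\rho$. We also use a comparison principle, which says that more correlation keeps two solutions closer. Results of that kind for equations with strong solutions appear in \cite{BT,BKR}.

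\medskip
The following notation is used throughout.
\begin{itemize}
\item $H$ is $\RR^d$ or $\ell^2$, with scalar product $\cdot$ and norm $|\cdot|$.
\item Subscripts $x,y$ on functions of two variables denote partial derivatives, and $Dv=v_x+v_y$.
\item $\iint$ is the Lebesgue integral on $\RR^2$. A \emph{test function} is a compactly supported Lipschitz function from $\RR^2$ to $[0,1]$.
\item $\int_{0+}g=\infty$ means that $\int_0^\delta g=\infty$ for every $\delta>0$.
\item $c$ and $C$ are positive constants whose values may change from line to line.
\end{itemize}

\section{Main results}

\subsection{The equation and the capacity of the diagonal}

Let $\sigma:\RR\to H$ be a Borel function such that $\kappa\le|\sigma|\le\kappa^{-1}$ for some $\kappa\in]0,1]$. This is assumed in the whole paper. Set
$$s(x)=|\sigma(x)|^2,\quad S(x,y)=\sigma(x)\cdot\sigma(y),\quad \Pi(x,y)=|\sigma(x)||\sigma(y)|,\quad \Delta(x,y)=|\sigma(x)-\sigma(y)|^2 .$$

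A solution of \eqref{E} started at $z$ consists of a filtration $(\cF_t)$, a family $W=(W^i)$ of independent $(\cF_t)$-Brownian motions, and a continuous adapted process $X$ satisfying \eqref{E} with $X_0=z$. It is strong if $X$ is adapted to the completed filtration of $W$. By Lemma \ref{one} below, either pathwise uniqueness holds from every starting point and all solutions are strong, or no solution is strong.

We use two assumptions, in which $\kappa$ may be decreased if necessary:
\begin{align}
\Pi+S&\ge\kappa,\tag{N}\label{N}\\
\Pi^2-S^2&\ge\kappa\,\Delta.\tag{T}\label{T}
\end{align}
Assumption \eqref{N} says that $\sigma(x)$ and $\sigma(y)$ never point in nearly opposite directions. It holds for positive scalar coefficients and fails for Tanaka's equation. The transversality assumption \eqref{T} says that the increments of $\sigma$ are controlled by the angle between its values. Since $\Delta\ge2(\Pi-S)$, it implies \eqref{N}. It holds in the following two cases.
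\begin{itemize}
\item $\sigma=(f,\lambda)$, with $\lambda\ne0$ and $f$ bounded, real or vector valued. Then $\Pi^2-S^2\ge\lambda^2\Delta$.
\item $|\sigma|\equiv1$ and $\inf S>-1$. Then $\Pi^2-S^2=(1+S)\Delta/2$.
\end{itemize}

\begin{definition}
For a test function $v$, set
$$\cE_\sigma(v)=\iint\big((Dv)^2+\Delta\,|\nabla v|^2\big).$$
For a compact interval $I$, let $\Capa_\sigma(I)$ be the infimum of $\cE_\sigma(v)+\iint v^2$ over the test functions such that $v(x,x)=1$ for all $x\in I$. We say that the diagonal is $\sigma$-polar if $\Capa_\sigma(I)=0$ for every $I$.
\end{definition}

Our main result is the following.

\begin{theorem}\label{main}
\begin{enumerate}
\item[(i)] Assume \eqref{N}. If the diagonal is $\sigma$-polar, then pathwise uniqueness holds for \eqref{E}.
\item[(ii)] Assume \eqref{T}. Then pathwise uniqueness holds for \eqref{E} if and only if the diagonal is $\sigma$-polar.
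\end{enumerate}
\end{theorem}

The capacity depends on $\sigma$ only through $\Delta$, and it increases with $\Delta$. This gives at once

\begin{corollary}\label{pert}
Let $f$ be a bounded Borel function. Pathwise uniqueness holds for \eqref{PT} if and only if the diagonal is $f$-polar. In particular it does not depend on $\lambda\neq0$. If it holds, and if $|g(x)-g(y)|\le C|f(x)-f(y)|$ for all $x,y$, then it also holds for \eqref{PT} with $g$ in place of $f$, and for $dX=g(X)dW$ when $\inf g>0$.
\end{corollary}

Note that, for equations satisfying \eqref{N}, polarity is the weakest sufficient condition that can be expressed through $\Delta$ alone. Indeed, if the diagonal is not $\sigma$-polar, the coefficient $(\sigma,1)$ has the same function $\Delta$ and admits no strong solution.

\subsection{Explicit tests}

For a bounded interval $J$ and $h>0$, set
$$\omega_J(h)=\int_J|\sigma(x+h)-\sigma(x)|^2dx .$$

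\begin{theorem}\label{suff}
Assume \eqref{N}. Let $K\subset\RR$ be a closed set of zero logarithmic capacity, possibly empty. Suppose that each point outside $K$ belongs to an open interval $J$ such that
\begin{equation}\label{test}
\int_{0+}\frac{dh}{\omega_J(h)}=\infty .
\end{equation}
Then pathwise uniqueness holds for \eqref{E}.
\end{theorem}

The conditions of \cite{YW,Pe,ES} give $\omega_J(h)\le C\varrho(h)$ with $\int_{0+}dh/\varrho(h)=\infty$. Those of \cite{Na,LG,CJ} (bounded variation, finite quadratic variation, $H^{1/2}$) give $\omega_J(h)\le Ch$. So all of them imply \eqref{test}. The set $K$ adds a different kind of freedom, since nothing is required of $\sigma$ near $K$ beyond the standing assumptions. For instance, a scalar $\sigma$ lying between two positive constants and locally Lipschitz outside a countable closed set, such as $2+\sin(1/x)$, always gives pathwise uniqueness.

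In the other direction, \eqref{test} is sharp for coefficients that are rough everywhere, as are those of \cite{Ba}.

\begin{proposition}\label{conv}
Assume \eqref{T}. Let $\theta$ be positive and nondecreasing near $0$, with $1/\theta$ integrable near $0$, and let $0<\eta<1\le M$. Suppose that, for all small $h$, each interval of length $Mh$ contains an interval $J$ of length $\eta h$ such that
$$\Delta(x,x+r)\ge\theta(h)\qquad\text{for all } x\in J,\ r\in[h,(1+\eta)h].$$
Then \eqref{E} has no strong solution.
\end{proposition}

\begin{example}\label{weier}
Let $\gamma\ge0$ and $f(x)=\sum_{n\ge1}n^\gamma2^{-n/2}\cos(2^nx)$. Then \eqref{PT} has a strong solution if and only if $\gamma\le1/2$. When $\gamma>1/2$, $f$ is the sum of two bounded functions for each of which \eqref{PT} has a strong solution.
\end{example}

Thus pathwise uniqueness for \eqref{PT} cannot be characterized by requiring $f$ to belong to a linear space of functions.

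\subsection{The interface SDE with infinitely many interfaces}

Let $K\subset\RR$ be a nonempty closed set of zero Lebesgue measure, and let $I_1,I_2,\dots$ be the connected components of its complement. The interface SDE associated with $K$ is
\begin{equation}\label{ISDE}
dX_t=\sum_n1_{\{X_t\in I_n\}}\,dW^n_t+1_{\{X_t\in K\}}\,dW^1_t .
\end{equation}
The last term only serves to exclude solutions that stop on $K$. Every solution is a Brownian motion. For finite $K$, it is strong by \cite{HR}.

\begin{theorem}\label{inter}
The interface SDE \eqref{ISDE} has a strong solution if and only if $K$ has zero logarithmic capacity.
\end{theorem}

Equivalently, the solution is strong if and only if planar Brownian motion does not hit $K\times\{0\}$. So the solution can fail to be strong in the absence of any branching. For the symmetric Cantor set whose $n$-th generation consists of $2^n$ intervals of length $\ell_n$, the capacity vanishes if and only if $\sum2^{-n}\log(1/\ell_n)=\infty$ (see \cite[Section IV]{Ca}). If $\ell_n=\exp(-a^n)$ for large $n$, with $a>1$, then $K$ has Hausdorff dimension $0$, and the solution is strong if and only if $a\ge2$.

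\subsection{Outline of content}

Section \ref{two} studies couplings of two solutions and derives the equation in divergence form. Section \ref{pmain} proves Theorem \ref{main}. The remaining statements are deduced from it in Section \ref{appl}. Section \ref{final} lists what is left open.

\section{Couplings of two solutions}\label{two}

\subsection{The one-point motion}

The equation $dX=|\sigma(X)|\,dB$ has a solution, unique in law, which is a time change of Brownian motion \cite{ES}. It hits every point, and its speed measure
$$m(dx)=dx/s(x)$$
is invariant. Since its law is the unique solution of a martingale problem, every square integrable functional of $X$ is a constant plus a stochastic integral with respect to $B$ (see \cite[Chapter V]{RY}).

The next lemma is standard. The argument for the joint law is that of \cite{Ch} and \cite[Section 4.1]{HR}.

\begin{lemma}\label{one}
For each $z$, \eqref{E} has a solution started at $z$, and the law of $(X,W)$ is unique. If $X$ is $\sigma(W)$-measurable for one starting point, then for every starting point pathwise uniqueness holds and the solution is strong. Conversely, pathwise uniqueness implies that the solution is strong.
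\end{lemma}

\begin{proof}
Let $e_t=\sigma(X_t)/|\sigma(X_t)|$, and let $N_t$ be the orthogonal projection on $e_t^\perp$. Take $X$ solving $dX=|\sigma(X)|dB$ and an independent family $V$ of independent Brownian motions. A solution of \eqref{E} is obtained by setting
\begin{equation}\label{W}
dW=e\,dB+N\,dV .
\end{equation}
Conversely, given a solution $(X,W)$ and an independent Brownian motion $B'$, set $dB=e\cdot dW$ and $dV=e\,dB'+N\,dW$. Then \eqref{W} holds, and $V$ is a family of independent Brownian motions, all orthogonal to $B$. Centered functionals of $X$ are integrals with respect to $B$, and centered functionals of $V$ are integrals with respect to $V$. Hence $X$ and $V$ are independent. Since $B$ is a functional of $X$, the law of $(X,W)$ is determined.

Suppose that $X$ is $\sigma(W)$-measurable for one starting point. As $W$ is an $(\cF_t)$-Brownian motion, $X$ is then adapted to the filtration of $W$. Let $T$ be the hitting time of a point $z$, and set $(X',W')=(X_{T+\cdot},W_{T+\cdot}-W_T)$. Conditionally on any event of $\cF_T$ of positive probability, this is a solution started at $z$. It is therefore independent of $\cF_T$. Since $X'$ is measurable with respect to $\cF_T\vee\sigma(W')$, it is a function of $W'$. By uniqueness of the joint law, every solution started at $z$ is this same function of its noise. The converse is the theorem of Yamada and Watanabe \cite{YW}.
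\end{proof}

\subsection{Elliptic couplings}

Call a Borel function $\Gamma$ on $\RR^2$ \emph{admissible} if $\inf(\Pi^2-\Gamma^2)>0$. The operator
$$L^\Gamma=\tfrac12s(x)\partial_x^2+\Gamma(x,y)\partial_x\partial_y+\tfrac12s(y)\partial_y^2$$
is then uniformly elliptic, with bounded measurable coefficients. Fix $\nu>0$, and let $\tau$ be an independent exponential time of parameter $\nu$. We use two results of Krylov on such operators in the plane.
\begin{itemize}
\item The martingale problem for $L^\Gamma$ is well posed \cite[Exercise 7.3.4]{SV}. It therefore defines a strong Markov process $(X,Y)$.
\item There is $C=C(\Gamma,\nu)$ such that $\EE[g(X_\tau,Y_\tau)]\le C\|g\|_{L^2(\RR^2)}$ for all Borel $g\ge0$ and all starting points \cite[Chapter 2, Section 3]{Kr}.
\end{itemize}
Let $\PP^\Gamma_z$ be the law of $(X,Y)$ started at $(z,z)$. Each coordinate is a copy of the one-point motion. It is a martingale with bracket at most $t/\kappa^2$, so
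\begin{equation}\label{tail}
\PP^\Gamma_z\Big(\sup_{t\le\tau}|X_t-z|\ge r\Big)\le2e^{-\alpha r},\qquad\alpha=\kappa\sqrt{2\nu},
\end{equation}
and likewise for $Y$. Define a measure on $\RR^2$ and two functions by
$$\mu^\Gamma=\int m(dz)\,\PP^\Gamma_z\big((X_\tau,Y_\tau)\in\cdot\,\big),\qquad G^\Gamma(x,y)=\mu^\Gamma\big(]-\infty,x]\times]y,\infty[\big),$$
$$G_0(x,y)=m(\{z:\ y<z\le x\}).$$
The superscript $\Gamma$ is omitted when there is no ambiguity.

Both marginals of $\mu$ are equal to $m$. By \eqref{tail},
\begin{equation}\label{dom}
\PP^\Gamma_z(X_\tau\le x,\ Y_\tau>y)\le\min\big(1,\,2e^{-\alpha(z-x)},\,2e^{-\alpha(y-z)}\big).
\end{equation}
Hence $G$ is finite and Lipschitz, and $G(x,y)\to0$ as $x\to-\infty$, uniformly in $\Gamma$. The bound \eqref{tail} also shows that $G-G_0$ is bounded.

Let $g\ge0$ be supported in $[-R,R]^2$. By the Markov property at the hitting time of $[-R,R]$ by $X$, we have $\EE_z[g(X_\tau,Y_\tau)]\le C\|g\|_{L^2}\,e^{-\alpha(|z|-R)^+}$. Integrating in $z$ shows that $\mu$ has a density $p\in L^2_\loc$.

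For $0\le\rho<1$, the function $\rho S$ is admissible, and it detects strong solutions.

\begin{lemma}\label{detect}
Pathwise uniqueness holds for \eqref{E} if and only if $\lim_{\rho\uparrow1}G^{\rho S}(x,y)=0$ for all $x<y$.
\end{lemma}

\begin{proof}
Let $Q^z(w,\cdot)$ be the conditional law of the solution started at $z$, given $W=w$, and let $Q^z_t(w,\cdot)$ be its marginal at time $t$. Let $W''$ be an independent copy of $W$, and set $W'=\rho W+\sqrt{1-\rho^2}\,W''$. Given $(W,W'')$, sample $X$ and $Y$ independently, with laws $Q^z(W,\cdot)$ and $Q^z(W',\cdot)$.

The restriction of $Q^z(w,\cdot)$ to paths up to time $t$ depends only on $w$ up to time $t$. So $(W,W'')$ is a Brownian family in the joint filtration, in which $(X,W)$ and $(Y,W')$ are solutions. As $d\langle X,Y\rangle_t=\rho S(X_t,Y_t)dt$, the law of $(X,Y)$ is $\PP^{\rho S}_z$.

For square integrable $F$ and $F'$, we have $\EE[F(W)F'(W')]\to\EE[F(W)F'(W)]$ as $\rho\uparrow1$. This is clear for bounded continuous functions of finitely many values, and it extends by density. Therefore
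$$\lim_{\rho\uparrow1}\PP^{\rho S}_z(X_t\le x,\,Y_t>y)=\EE\big[Q^z_t(W,]-\infty,x])\;Q^z_t(W,]y,\infty[)\big].$$
By \eqref{dom} and dominated convergence, $G^{\rho S}(x,y)$ converges to the integral of the right-hand side against $m(dz)\,\nu e^{-\nu t}dt$.

If solutions are strong, then $Q^z_t(W,\cdot)$ is a Dirac mass, and the limit is $0$ for $x<y$. Conversely, suppose that the limit is $0$ for all rational $x<y$. Then, for some $z$ and almost every $t$, $Q^z_t(W,\cdot)$ is almost surely a Dirac mass. By continuity of paths $X$ is $\sigma(W)$-measurable, and Lemma \ref{one} applies.
\end{proof}

\subsection{An equation in divergence form}

Let $\Gamma$ be admissible, and set
$$u(x,y)=s(x)\int_y^\infty p(x,y')\,dy',\qquad u^*(x,y)=s(y)\int_{-\infty}^xp(x',y)\,dx',\qquad u_0(x,y)=1_{\{y<x\}}.$$
Thus $u(x,y)$ is the conditional probability under $\mu$ that the second coordinate exceeds $y$, given that the first equals $x$. In particular $u$ and $u^*$ take their values in $[0,1]$. In the sense of distributions,
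\begin{equation}\label{ids}
u=s(x)G_x,\quad u^*=-s(y)G_y,\quad G_{xy}=-p,\quad u_y=-s(x)p,\quad u^*_x=s(y)p .
\end{equation}

\begin{proposition}\label{div}
The functions $u$ and $u^*$ belong to $H^1_\loc(\RR^2)$, and almost everywhere
\begin{equation}\label{eqG}
\nu(G-G_0)=\tfrac12u_x-\tfrac12u^*_y-\Gamma p .
\end{equation}
Moreover, for every $v\in H^1(\RR^2)$ with compact support,
\begin{equation}\label{weak}
2\nu\iint\frac{(u-u_0)\,v}{s(x)}+\iint B(u,v)=0,
\end{equation}
where
$$B(u,v)=Du\,Dv+2b\,u_y\,Dv+a\,u_yv_y,\qquad b=\frac{\Gamma-s(x)}{s(x)},\qquad a=\frac{s(x)+s(y)-2\Gamma}{s(x)} .$$
\end{proposition}

\begin{proof}
Let $\psi\in C_c^\infty(\RR^2)$ and $\varphi(x',y')=\int_{x'}^\infty\int_{-\infty}^{y'}\psi(x,y)\,dy\,dx$. The function $\varphi$ is smooth and bounded, with bounded derivatives, so
$$\nu\big(\EE_z[\varphi(X_\tau,Y_\tau)]-\varphi(z,z)\big)=\EE_z[L^\Gamma\varphi(X_\tau,Y_\tau)].$$
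Each second derivative of $\varphi$ vanishes outside a horizontal or a vertical strip, and is thus $\mu$-integrable. We integrate against $m(dz)$ and use Fubini's theorem:
$$\nu\iint\psi\,(G-G_0)=-\tfrac12\iint\psi_x\,u+\tfrac12\iint\psi_y\,u^*-\iint\psi\,\Gamma p .$$
This is \eqref{eqG} in the sense of distributions. Differentiating it in $x$ and using \eqref{ids} gives
\begin{equation}\label{equ}
2\nu\,\frac{u-u_0}{s(x)}=u_{xx}+\Big(\frac{2\Gamma}{s(x)}\,u_y\Big)_x+\Big(\frac{s(y)}{s(x)}\,u_y\Big)_y .
\end{equation}
Since $u$ is bounded and $u_y\in L^2_\loc$, we get $u_{xx}+u_{yy}\in H^{-1}_\loc$, whence $u\in H^1_\loc$. Then \eqref{ids} and \eqref{eqG} show that $u^*\in H^1_\loc$.

Finally, test \eqref{equ} against $v$. One checks that
$$u_xv_x+\frac{2\Gamma}{s(x)}u_yv_x+\frac{s(y)}{s(x)}u_yv_y=B(u,v)+(u_yv_x-u_xv_y).$$
The last term has zero integral, and \eqref{weak} follows.
\end{proof}

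\subsection{A comparison principle}

\begin{lemma}\label{comp}
If $\Gamma$ and $\Gamma'$ are admissible and $\Gamma'\le\Gamma$, then $G^\Gamma\le G^{\Gamma'}$.
\end{lemma}

\begin{proof}
The function $g=G^\Gamma-G^{\Gamma'}$ is bounded and continuous. By \eqref{ids} and \eqref{eqG},
$$\nu g=\tfrac12(s(x)g_x)_x+\tfrac12(s(y)g_y)_y+\Gamma'g_{xy}-(\Gamma-\Gamma')\,p^\Gamma ,$$
and $(\Gamma-\Gamma')p^\Gamma\ge0$. Use the bi-Lipschitz coordinates $\xi=\int_0^xdr/s(r)$ and $\xi'=\int_0^ydr/s(r)$. The first derivatives of $g$ in these coordinates are $s(x)g_x$ and $s(y)g_y$, which are in $H^1_\loc$ by Proposition \ref{div}. So $g\in W^{2,2}_\loc$ as a function of $(\xi,\xi')$, and $Ag-\nu g\ge0$ almost everywhere, where
$$A=\frac{1}{2s(x)}\,\partial_\xi^2+\frac{\Gamma'}{s(x)s(y)}\,\partial_\xi\partial_{\xi'}+\frac1{2s(y)}\,\partial_{\xi'}^2$$
is uniformly elliptic with bounded coefficients.

Let $q=\xi^2+\xi'^2+M$, with $M>0$ so large that $Aq\le\nu q$. For $\varepsilon>0$, the function $g-\varepsilon q$ is a subsolution of $A-\nu$, and it is negative outside a compact set. Aleksandrov's maximum principle \cite[Theorem 9.1]{GT} says that a continuous $W^{2,2}_\loc$ subsolution in a planar disc that is nonpositive on the boundary is nonpositive inside. Hence $g\le\varepsilon q$, and we let $\varepsilon\to0$.
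\end{proof}

\subsection{Energy estimates}

For $\rho\in[1/2,1[$, define pointwise
$$|v|_\rho^2=(Dv)^2+(1-\rho+\Delta)\,|\nabla v|^2 .$$
Note that $|v|_\rho\le C|\nabla v|$, and that $\iint|v|_\rho^2=\cE_\sigma(v)+(1-\rho)\iint|\nabla v|^2$ for a test function $v$.

We say that a family $(\Gamma_\rho)_{1/2\le\rho<1}$ is \emph{regular} if there is $\beta>0$ such that, for all $\rho$,
\begin{equation}\label{reg}
\Pi^2-\Gamma_\rho^2\ge\beta\,(1-\rho+\Delta),\qquad s(x)+s(y)-2\Gamma_\rho\le\beta^{-1}(1-\rho+\Delta).
\end{equation}
Each $\Gamma_\rho$ is then admissible.

\begin{lemma}\label{energy}
Let $(\Gamma_\rho)$ be regular, and let $u$ be associated with $\Gamma_\rho$. There are constants $c$ and $C$, depending only on $\kappa$ and $\beta$, such that for every test function $\zeta$ and $k\in\{0,1\}$,
\begin{align}
2\nu\iint\frac{\zeta^2(u-u_0)(u-k)}{s(x)}+c\iint\zeta^2|u|_\rho^2&\le C\iint\zeta\,|u-k|\,|u|_\rho\,|\zeta|_\rho,\label{en1}\\
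2\nu\iint\frac{\zeta^2(u-u_0)(u-k)}{s(x)}+c\iint\zeta^2|u|_\rho^2&\le C\iint(u-k)^2\,|\zeta|_\rho^2.\label{en2}
\end{align}
\end{lemma}

\begin{proof}
We have $a-b^2=(\Pi^2-\Gamma_\rho^2)/s(x)^2$. By \eqref{reg}, both $a$ and $a-b^2$ lie between two constant multiples of $1-\rho+\Delta$. In particular $b^2\le(1-c)a$. Since $a$ is bounded and $v_x=Dv-v_y$, the quantity $(Dv)^2+av_y^2$ is comparable to $|v|_\rho^2$. Therefore
$$B(u,u)\ge c\,|u|_\rho^2,\qquad|B(u,v)|\le C\,|u|_\rho\,|v|_\rho .$$
Taking $v=\zeta^2(u-k)$ in \eqref{weak} gives \eqref{en1}. Then \eqref{en2} follows from Young's inequality, with new constants.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pmain}

\subsection{Proof of Theorem \ref{main} (i)}

The family $(\rho S)$ need not be regular under \eqref{N}. We replace it by a less correlated family that is regular, and return to $\rho S$ by the comparison principle. Set
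$$\Gamma_\rho=\rho\,(S-\eta\Delta)\le\rho S,\qquad\eta=\kappa^3/8 .$$
Since $\Delta\le4/\kappa^2$, assumption \eqref{N} gives $\Pi+S-\eta\Delta\ge\kappa/2$. As $\Pi\ge\kappa^2$ and $\Pi\ge S$, we obtain
$$\Pi+\Gamma_\rho\ge\kappa^2/2,\qquad\Pi-\Gamma_\rho\ge(1-\rho)\kappa^2+\rho\eta\Delta .$$
We also have
$$s(x)+s(y)-2\Gamma_\rho=(1-\rho)\big(s(x)+s(y)\big)+\rho(1+2\eta)\Delta .$$
So $(\Gamma_\rho)$ is regular. Let $u^\rho$ be the function $u$ associated with $\Gamma_\rho$.

\begin{lemma}\label{small}
If the diagonal is $\sigma$-polar and $\nu$ is large enough, then $\iint_{Q\cap\{y>x\}}(u^\rho)^2\to0$ as $\rho\uparrow1$, for every compact set $Q$.
\end{lemma}

\begin{proof}
For $R>0$, let $\chi_R(x,y)=\big(e^{-\sqrt{x^2+y^2}}-e^{-R}\big)^+$. This function is supported in the disc $B_R$ of radius $R$, on which $|\nabla\chi_R|=\chi_R+e^{-R}$. Let $v$ be a test function with $v(x,x)=1$ for $|x|\le R$. Then
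$$\zeta=\chi_R\,(1-v)\,1_{\{y>x\}}$$
is a test function, because $\chi_R(1-v)$ vanishes on the diagonal. It satisfies
$$|\zeta|_\rho^2\le C\big(\zeta^2+e^{-2R}1_{B_R}+|v|_\rho^2\big).$$
Apply \eqref{en2} with $k=0$. Since $\zeta u_0=0$ and $0\le u^\rho\le1$,
$$2\nu\kappa^2\iint\zeta^2(u^\rho)^2\le C_1\Big(\iint\zeta^2(u^\rho)^2+R^2e^{-2R}+\iint|v|_\rho^2\Big),$$
where $C_1$ depends only on $\kappa$. Take $\nu\ge C_1/\kappa^2$, so that the first term on the right can be absorbed. On $\{y>x\}$ we have $\chi_Ru^\rho\le\zeta u^\rho+v$. Hence
$$\limsup_{\rho\uparrow1}\iint_{\{y>x\}}\chi_R^2\,(u^\rho)^2\le2\Big(R^2e^{-2R}+\cE_\sigma(v)+\iint v^2\Big).$$
Taking the infimum over $v$, the left-hand side is at most $2R^2e^{-2R}$. As $\chi_R$ increases with $R$ to a positive continuous function, the lemma follows by letting $R\to\infty$.
\end{proof}

Fix $\nu$ as in the lemma, and let $x_0<x<y$. For $y'\in[x,y]$, monotonicity in the second variable gives
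$$G^{\Gamma_\rho}(x,y)\le G^{\Gamma_\rho}(x,y')\le G^{\Gamma_\rho}(x_0,x)+\int_{x_0}^xu^\rho(x',y')\,m(dx').$$
Average over $y'\in[x,y]$. The last term then tends to $0$ as $\rho\uparrow1$, by Lemma \ref{small}. The first term on the right tends to $0$ as $x_0\to-\infty$, uniformly in $\rho$, by \eqref{dom}. Thus $G^{\Gamma_\rho}(x,y)\to0$.

By Lemma \ref{comp}, $0\le G^{\rho S}\le G^{\Gamma_\rho}$. Lemma \ref{detect} now gives pathwise uniqueness. \qed

\subsection{Proof of Theorem \ref{main} (ii)}

Since \eqref{T} implies \eqref{N}, only the necessity remains to be proved. Assume pathwise uniqueness, and take $\nu=1$. Under \eqref{T}, the family $(\rho S)$ is itself regular, because
$$\Pi^2-\rho^2S^2=(1-\rho^2)\Pi^2+\rho^2(\Pi^2-S^2),\qquad s(x)+s(y)-2\rho S=(1-\rho)\big(s(x)+s(y)\big)+\rho\Delta .$$
Let $u^\rho$ now be associated with $\rho S$. We show that $u^\rho$ approaches the discontinuous function $u_0$ with vanishing energy.

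\begin{lemma}\label{vanish}
For every compact set $Q$, as $\rho\uparrow1$,
$$\iint_Q(u^\rho-u_0)^2\to0\qquad\text{and}\qquad\iint_Q|u^\rho|_\rho^2\to0 .$$
\end{lemma}

\begin{proof}
Let $x_1<x_2$. For $y>x_2$ we have $\int_{x_1}^{x_2}u^\rho(x,y)\,m(dx)\le G^{\rho S}(x_2,y)$. The measure $\mu^{\rho S}$ is invariant under the exchange of coordinates, so for $y<x_1$ we have $\int_{x_1}^{x_2}(1-u^\rho(x,y))\,m(dx)\le G^{\rho S}(y,x_1)$. Both bounds tend to $0$ by Lemma \ref{detect}. Since $0\le u^\rho\le1$, the first assertion follows.

We now use Lemma \ref{energy} three times. First, \eqref{en2} with $k=0$ shows that $|u^\rho|_\rho$ is bounded in $L^2_\loc$.

Second, apply \eqref{en2} with $k=0$ and $\zeta$ supported in $\{y>x\}$, and with $k=1$ and $\zeta$ supported in $\{y<x\}$. In both cases $k=u_0$ on the support of $\zeta$, so $\iint\zeta^2|u^\rho|_\rho^2\to0$. Hence $|u^\rho|_\rho\to0$ locally in measure. Being bounded in $L^2_\loc$, it tends to $0$ in $L^1_\loc$.

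Third, for an arbitrary test function $\zeta$, \eqref{en1} with $k=0$ gives
$$c\iint\zeta^2|u^\rho|_\rho^2\le2\iint\frac{\zeta^2\,|u^\rho-u_0|}{s(x)}+C\iint|\nabla\zeta|\,|u^\rho|_\rho ,$$
and the right-hand side tends to $0$.
\end{proof}

Let $I$ be a compact interval. Let $\zeta$ be a test function equal to $1$ on $I\times I$, and let $Q=[-R,R]^2$ contain its support. Since $u^\rho\in H^1_\loc$, mollification provides smooth functions $w^\rho:\RR^2\to[0,1]$ with $\|w^\rho-u^\rho\|_{H^1(Q)}\to0$. Lemma \ref{vanish} holds for $w^\rho$ as well. Set
$$v^\rho(x,y)=\zeta(x,y)\,\big(1-|w^\rho(x,y)-w^\rho(y,x)|\big).$$
This is a test function, and $v^\rho(x,x)=1$ for $x\in I$. Since $|u_0(x,y)-u_0(y,x)|=1$ off the diagonal, the second factor tends to $0$ in $L^2(Q)$. The integrand of $\cE_\sigma$ is invariant under the exchange of $x$ and $y$, so
$$\cE_\sigma(v^\rho)+\iint(v^\rho)^2\le C\iint_Q(w^\rho-u_0)^2+C\iint_Q|w^\rho|_\rho^2\;\longrightarrow\;0 .$$
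Thus $\Capa_\sigma(I)=0$. \qed

\section{Applications of the criterion}\label{appl}

We use the following classical fact (see \cite{AH}). A compact set $F\subset\RR^2$ has zero logarithmic capacity if and only if there are test functions equal to $1$ on $F$ with arbitrarily small norm in $H^1(\RR^2)$.

\subsection{Proof of Theorem \ref{suff}}

We first show that $\Capa_\sigma(J')=0$ when $J'$ is a compact subinterval of an open interval $J$ satisfying \eqref{test}. Let $\chi:\RR\to[0,1]$ be Lipschitz, equal to $1$ on $J'$ and supported in $J$. For $\delta,\varepsilon\in]0,1[$, set
$$\Lambda=\int_0^\delta\frac{dr}{\omega_J(r)+\varepsilon},\qquad g(h)=\frac1\Lambda\int_{h\wedge\delta}^\delta\frac{dr}{\omega_J(r)+\varepsilon},\qquad v(x,y)=\chi(x\wedge y)\,g(|x-y|).$$
On $\{y>x\}$ we have $Dv=\chi'(x)g(y-x)$. By symmetry,
$$\cE_\sigma(v)+\iint v^2\le C\delta+C\int_0^\delta\omega_J(h)\,g'(h)^2dh\le C\delta+\frac C\Lambda ,$$
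where $C$ does not depend on $\delta$ or $\varepsilon$. Let $\varepsilon\to0$, so that $\Lambda\to\infty$, and then let $\delta\to0$.

Now let $I$ be a compact interval and $\varepsilon>0$. The set $\{(x,x):x\in K\cap I\}$ has zero logarithmic capacity, and $\cE_\sigma(v)\le C\iint|\nabla v|^2$. So there is a test function $v_0$, equal to $1$ on this set, with $\cE_\sigma(v_0)+\iint v_0^2\le\varepsilon$. The function $1\wedge2v_0$ equals $1$ at $(x,x)$ for all $x$ in an open set $O\supset K\cap I$. The compact set $I\setminus O$ is covered by finitely many intervals $J'$ as above.

The functional $\cE_\sigma(v)+\iint v^2$ is subadditive under maxima, since the gradient of a maximum coincides almost everywhere with one of the gradients. Hence $\Capa_\sigma(I)\le4\varep$, with $\varep=\varepsilon$ arbitrary. The diagonal is thus $\sigma$-polar, and Theorem \ref{main} (i) applies. \qed

\subsection{Proof of Theorem \ref{inter}}

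Let $(e_n)$ be the canonical basis of $\ell^2$. Equation \eqref{ISDE} is \eqref{E} with $\sigma=e_n$ on $I_n$ and $\sigma=e_1$ on $K$. Since $|\sigma|\equiv1$ and $S\ge0$, assumption \eqref{T} holds. As $\sigma$ is locally constant outside $K$, Theorem \ref{suff} shows that the solution is strong when $K$ has zero logarithmic capacity.

Otherwise, choose a compact interval $I$ such that $K\cap I$ has positive logarithmic capacity. Write $(x,y)=(\xi-r,\xi+r)$ and consider the region
$$\Omega=\{r\ge\mathrm{dist}(\xi,K)\}.$$
It consists of the pairs $x\le y$ for which $[x,y]$ meets $K$. Since $K$ is a null set, for almost every such pair $x$ and $y$ lie in different intervals $I_n$. Thus $\Delta=2$ almost everywhere on $\Omega$.

Let $v$ be a test function with $v(x,x)=1$ on $I$, and set
$$\tilde v(\xi,t)=v(\xi-r,\xi+r),\qquad\text{where } r=\mathrm{dist}(\xi,K)+|t| .$$
Then $\tilde v$ is a test function equal to $1$ on $(K\cap I)\times\{0\}$. The map $(\xi,t)\mapsto(\xi,r)$ is bi-Lipschitz from each of the half-planes $\{\pm t\ge0\}$ onto $\Omega$. Therefore
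$$0<c\le\|\tilde v\|_{H^1}^2\le C\iint_\Omega\big(v^2+|\nabla v|^2\big)\le C\Big(\cE_\sigma(v)+\iint v^2\Big).$$
So $\Capa_\sigma(I)>0$, and Theorem \ref{main} (ii) applies. \qed

\subsection{Proof of Proposition \ref{conv}}

Let $v$ be a test function with $v(x,x)=1$ on $[0,1]$, and set $V(x,r)=v(x,x+r)$. Below, $\|\cdot\|$ is the norm of $L^2(\RR,dx)$. Fix a small $h_0$, and set $h_n=h_0(1+\eta)^{-n/2}$ and
$$E_n=\int_{h_{n+1}}^{h_n}\!\int_\RR\big(V_x^2+\Delta(x,x+r)V_r^2\big)\,dx\,dr ,\qquad\text{so that}\quad\sum_nE_n\le\cE_\sigma(v).$$
By Markov's inequality, we can choose $r_n\in[h_{n+1},h_n]$ with $\|V_x(\cdot,r_n)\|^2\le CE_n/h_n$, and such that also $\|V(\cdot,r_0)\|^2\le C\iint v^2$.

Let $g_n=V(\cdot,r_n)-V(\cdot,r_{n+1})$ and $h=h_{n+2}$, so that $r_n$ and $r_{n+1}$ belong to $[h,(1+\eta)h]$. Divide $\RR$ into intervals $A$ of length $Mh$, each containing an interval $J$ as in the hypothesis. Poincar\'e's inequality gives
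$$\int_Ag_n^2\le C\int_Jg_n^2+Ch^2\int_A(g_n')^2 .$$
For $x\in J$, the Cauchy--Schwarz inequality gives
$$g_n(x)^2\le\frac{h}{\theta(h)}\int_h^{(1+\eta)h}\Delta(x,x+r)\,V_r(x,r)^2\,dr .$$
Summing over $A$, we get $\|g_n\|^2\le C\big(h+h/\theta(h)\big)(E_n+E_{n+1})$. The hypothesis on $\theta$ implies that $\sum h_n/\theta(h_n)<\infty$. Hence
$$1\le\|V(\cdot,0)\|\le\|V(\cdot,r_0)\|+\sum_n\|g_n\|\le C\Big(\cE_\sigma(v)+\iint v^2\Big)^{1/2}.$$
Thus $\Capa_\sigma([0,1])>0$, and Theorem \ref{main} (ii) applies. \qed

\subsection{Proof of the statements in Example \ref{weier}}

Let $\varpi(h)=h^{1/2}(\log(1/h))^\gamma$. Splitting the series at the frequency $1/h$ shows that $|f(x+h)-f(x)|\le C\varpi(h)$ for small $h$. So \eqref{test} holds when $\gamma\le1/2$.

Let $\gamma>1/2$. For small $h$, set $g=f(\cdot+h)-f$ and choose $n$ with $1<2^nh\le2$. The coefficient of $e^{i2^nx}$ in $g$ has modulus at least $c\varpi(h)$. Fix a Schwartz function $\psi$ such that $\int\psi(r)e^{i\xi r}dr$ equals $1$ for $\xi=1$ and vanishes for $\xi\notin]1/2,2[$. Then, for all $x$,
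$$\Big|\int g(x+2^{-n}r)\,\psi(r)\,dr\Big|\ge c\varpi(h).$$
Since $|g|\le C\varpi(h)$ everywhere, the tails of this integral are uniformly small compared with $\varpi(h)$. So there is $M$ such that every interval of length $Mh$ contains a point where $|g|\ge c\varpi(h)$, with a smaller $c$. Moreover $\varpi(\eta h)/\varpi(h)\to0$ as $\eta\to0$, uniformly in small $h$. For small $\eta$, the lower bound therefore persists, up to a factor $2$, when $x$ and $h$ are moved by at most $\eta h$. Proposition \ref{conv} applies with $\theta=c\varpi^2$.

For the last statement, cut the integers into consecutive blocks, and let $f_1$ and $f_2$ be the sums of the series over the odd and the even blocks. If $f_i$ omits the $k$-th block, then $|f_i(x+h)-f_i(x)|\le L_kh+\varepsilon_k$. Here $L_k$ depends only on the previous blocks, and $\varepsilon_k$ can be made as small as we like by lengthening the $k$-th block. Choose the blocks successively so that $\int_0^{1/k}(L_kh+\varepsilon_k)^{-2}dh\ge k$. Then $f_1$ and $f_2$ both satisfy \eqref{test}. \qed

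\section{Final remarks}\label{final}

For the equation with a single noise and $\sigma>0$, we have not proved that polarity is necessary. In that case $\Pi=S$, and the form $B$ loses its coercivity as $\rho\uparrow1$. By Corollary \ref{pert}, polarity is exactly the condition for pathwise uniqueness once an independent additive noise is present. We suspect that it is not necessary without that noise. Indeed, two solutions can slide along a segment of a line $y=kx+l$ on which $\sigma(y)=k\sigma(x)$, and the function $\Delta$ does not record such segments. A counterexample would show that an additive noise can also destroy pathwise uniqueness.

When $K$ has positive logarithmic capacity, Theorem \ref{inter} says that the conditional law of the solution of \eqref{ISDE} given the noise is not a Dirac mass. The same happens in \cite{HR} on a star graph with three or more rays. We have not studied the stochastic flows that solve \eqref{ISDE} in this case.

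\begin{thebibliography}{99}

\bibitem{AH} D.~R. Adams and L.~I. Hedberg. \emph{Function Spaces and Potential Theory}. Springer, 1996.

\bibitem{BKR} J. Backhoff-Veraguas, S. K\"allblad and B.~A. Robinson. Adapted Wasserstein distance between the laws of SDEs. arXiv:2209.03243.

\bibitem{Ba} M.~T. Barlow. One-dimensional stochastic differential equations with no strong solution. \emph{J. London Math. Soc.} (2) 26 (1982), 335--347.

\bibitem{BT} J. Bion-Nadal and D. Talay. On a Wasserstein-type distance between solutions to stochastic differential equations. \emph{Ann. Appl. Probab.} 29 (2019).

\bibitem{Ca} L. Carleson. \emph{Selected Problems on Exceptional Sets}. Van Nostrand, 1967.

\bibitem{CJ} N. Champagnat and P.-E. Jabin. Strong solutions to stochastic differential equations with rough coefficients. \emph{Ann. Probab.} 46 (2018).

\bibitem{Ch} A.~S. Cherny. On the uniqueness in law and the pathwise uniqueness for stochastic differential equations. \emph{Theory Probab. Appl.} 46 (2002).

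\bibitem{ES} H.~J. Engelbert and W. Schmidt. Strong Markov continuous local martingales and solutions of one-dimensional stochastic differential equations, I--III. \emph{Math. Nachr.} 143, 144 (1989) and 151 (1991).

\bibitem{FIKP} E.~R. Fernholz, T. Ichiba, I. Karatzas and V. Prokaj. Planar diffusions with rank-based characteristics and perturbed Tanaka equations. \emph{Probab. Theory Related Fields} 156 (2013).

\bibitem{GT} D. Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Second edition, Springer, 1983.

\bibitem{HR} H. Hajri and O. Raimond. Stochastic flows and an interface SDE on metric graphs. \emph{Stochastic Process. Appl.} 126 (2016), 33--65.

\bibitem{Kr} N.~V. Krylov. \emph{Controlled Diffusion Processes}. Springer, 1980.

\bibitem{LG} J.-F. Le Gall. Applications du temps local aux \'equations diff\'erentielles stochastiques unidimensionnelles. \emph{S\'eminaire de Probabilit\'es XVII}, Springer, 1983.

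\bibitem{LR02} Y. Le Jan and O. Raimond. Integration of Brownian vector fields. \emph{Ann. Probab.} 30 (2002).

\bibitem{LR14} Y. Le Jan and O. Raimond. Three examples of Brownian flows on $\RR$. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 50 (2014).

\bibitem{Na} S. Nakao. On the pathwise uniqueness of solutions of one-dimensional stochastic differential equations. \emph{Osaka J. Math.} 9 (1972).

\bibitem{Pe} E. Perkins. Local time and pathwise uniqueness for stochastic differential equations. \emph{S\'eminaire de Probabilit\'es XVI}, Springer, 1982.

\bibitem{Pr} V. Prokaj. The solution of the perturbed Tanaka-equation is pathwise unique. \emph{Ann. Probab.} 41 (2013).

\bibitem{RY} D. Revuz and M. Yor. \emph{Continuous Martingales and Brownian Motion}. Third edition, Springer, 1999.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

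\bibitem{Ts} B. Tsirelson. Triple points: from non-Brownian filtrations to harmonic measures. \emph{Geom. Funct. Anal.} 7 (1997).

\bibitem{WW} J. Warren and S. Watanabe. On spectra of noises associated with Harris flows. \emph{Adv. Stud. Pure Math.} 41 (2004).

\bibitem{YW} T. Yamada and S. Watanabe. On the uniqueness of solutions of stochastic differential equations. \emph{J. Math. Kyoto Univ.} 11 (1971).

\end{thebibliography}

\end{document}
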